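\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathbf}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Creg}{C^{\infty,\underline 1}}
\newcommand{\Xr}{X^{\infty,\underline 1}}
\newcommand{\Yr}{Y^{\infty,\underline 1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\id}{id}

\title[Regularity, one stratum at a time]{Holomorphic curves in exploded manifolds: regularity, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parker's linear and nonlinear regularity theorems for the $\dbar$ equation on a family of exploded curves. The equation is solved on each curve separately, using a single unweighted norm. The solutions are then shown to form a $\Creg$ family by induction over the strata of the base. The base may be any exploded manifold, and the coefficients need only be $\Creg$.
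\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Parker's category of exploded manifolds \cite{iec}, a curve can acquire nodes while the family containing it stays nonsingular. The accompanying notion of regularity, $\Creg$, asks that a function approach each stratum at every exponential rate less than $1$, and that these decay factors multiply where strata meet. The main theorems of \cite{reg} say that solutions of the $\dbar$ equation on a family of exploded curves have this regularity. They include the gluing theorem for holomorphic curves, and they underlie the construction of Gromov--Witten invariants in \cite{evc,vfc}.

The proof in \cite{reg} builds the definition of $\Creg$ into a sequence of norms on sections over the whole family. Each norm has a term for every collection of strata. Products, compositions and the inverse of the linearized operator are estimated term by term, and a Newton iteration is then shown to converge in each norm. For smooth targets, dependence on gluing parameters has also been studied by Fukaya, Oh, Ohta and Ono \cite{FOOO} and by Li and Sheng \cite{LS}, who obtain exponential decay at a small rate, and through polyfolds \cite{HWZ}. Pardon \cite{Pardon} outlines a related program for log smooth manifolds. We know of no second proof of the theorems of \cite{reg}.

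Our proof rests on three observations.
\begin{enumerate}
\item Measure a form on a long neck by adding its $L^p$ norms over unit cylinders. For this norm, a gluing estimate independent of the length of the neck follows from the estimate for one unit cylinder and the triangle inequality.
\item Derivatives of the solution need only be shown to be \emph{bounded}. Interpolation then transfers decay from a function to its derivatives.
\item Suppose that a $\Creg$ section solves the equation over the boundary of a stratum of the base. Its error is $\Creg$ and vanishes over that boundary, so it decays at the rate we want. The distance to the true solution is at most the size of the error times the length of the necks. This logarithmic loss is harmless, because the rate $1$ itself is not claimed.
\end{enumerate}
Thus the estimates for all collections of strata are inherited from the error of an approximate solution, and never have to be carried through the inverse operator.

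The ingredients have precedents. Cauchy transforms are used for uniform gluing estimates by Sikorav \cite{Sikorav}. Our norm plays a role like that of the Lorentz norm $L^{2,1}$ in the neck analysis of Lin and Rivi\`ere \cite{LR}. Correcting an approximate solution by a term with bounded logarithmic derivatives is a standard method in Melrose's b-calculus; see \cite{MZ} for degenerating curves. Parker also extends solutions from a single fiber and argues by induction, in his case on collections of strata inside a linear estimate. We use the foundations of exploded manifolds from \cite{iec}, and textbook analysis which is stated where it is needed. No lemma of \cite{reg} is used.

\subsection{Statement of results}

We abbreviate $\Creg$ to \emph{regular}. Let $(\hat{\ex C},j)\to\ex F$ be a regular family of curves, let $(X,J)$ be a regular complex vectorbundle of rank $n$ over $\hat{\ex C}$, and put $Y=(T^*_{vert}\hat{\ex C}\otimes X)^{(0,1)}$. Fix $m\geq0$ disjoint sections $s_1,\dots,s_m$ of the family which avoid the edges of the curves. Two sheaves over $\ex F$ appear in the theorems: $\Xr$ consists of the regular sections of $X$ which vanish along each $s_i$, and $\Yr$ consists of the regular sections of $Y$ which vanish on edges. The corresponding spaces on one curve $f\in\ex F$ are $\Xr(f)$ and $\Yr(f)$.

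Consider an operator
\begin{equation}\tag{$\star$}\label{star}
\dbar\nu=E(\nu)+\tfrac12\bigl(H'(\nu)\circ\nabla\nu+J\circ H'(\nu)\circ\nabla\nu\circ j\bigr).
\end{equation}
Here $\nabla$ is the vertical part of a regular connection. The map $E:X\to Y$ is regular, covers the identity of $\hat{\ex C}$, and vanishes over edges. The regular map $H'$ assigns to each point of $X$ an invertible $\R$-linear endomorphism of its fiber, and is the identity on the zero section. The linearization $D\dbar$ at the zero section again has the form \eqref{star}, with $E$ linear and $H'=\id$. Every operator of this last kind is its own linearization.

\begin{defn}
A finite-rank sub-vectorbundle of $\Xr$ or $\Yr$ is a subsheaf which is locally generated, over the regular functions on $\ex F$, by finitely many sections whose restrictions to each curve are linearly independent.
\end{defn}

Let $V\subset\Yr$ be such a sub-vectorbundle. The following are Theorems 1.2 and 1.3 of \cite{reg}, with marked points included in both.

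\begin{thm}\label{linear}
For each $f\in\ex F$, the map $D\dbar(f):\Xr(f)\to\Yr(f)$ has closed image and is Fredholm of index $2c_1-2n(g-1+m)$, where $g$ is the genus of $f$ and $c_1$ is the degree of $X$ on $f$.

If its image and $V(f)$ together span $\Yr(f)$, then $f$ has a neighborhood $\ex F'$ such that $D\dbar:\Xr(\ex F')\to\Yr(\ex F')/V$ is onto, and $D\dbar^{-1}(V)$ is a finite-rank sub-vectorbundle over $\ex F'$.
\end{thm}

\begin{thm}\label{nonlinear}
Suppose that, on the curve $f$, the operator $\dbar$ sends the zero section into $V(f)$, and that $D\dbar(f)$ is injective with image a complement to $V(f)$. Then there are a neighborhood $\ex F'$ of $f$, a neighborhood $O$ of $0\in\Xr(\ex F')$, and a section $\nu\in O$ with $\dbar\nu\in V$. For every $f'\in\ex F'$, the restriction $\nu(f')$ is the only element of $O(f')$ which $\dbar$ sends into $V(f')$.
\end{thm}

Here $O(f')$ is the set of restrictions to $f'$ of sections in $O$. As in \cite{reg}, $O$ is a ball for a norm which is uniform over $\ex F'$. Our ball contains a ball for the norm used there; see Section \ref{norms}.

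\subsection{Local model for families of curves}\label{model}

Regular functions, and all the bundles and operators above, descend to the smooth part of an exploded manifold. We work there throughout.

The smooth part of a chart $\R^k\times\ex T_P$ is embedded in a Euclidean space by the coordinate $x\in\R^k$ and generators $\zeta_i$ of the monoid of smooth monomials. It is the product of $\R^k$ with a finite union of affine toric varieties. The group $G=\R^k\times(\C^*)^{\dim P}$ acts on it, multiplying each monomial by a character. The orbits are the \emph{strata}, one for each face of $P$. We write $\partial S=\bar S\setminus S$ for the boundary of a stratum $S$. The generators of the action are the standard vectorfields, and $\partial^\alpha$ denotes a product of these. A function $h$ has \emph{bounded derivatives} if it is smooth on each stratum and every $\partial^\alpha h$, including $h$, is bounded. This does not ask for continuity across strata.

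Fix $f\in\ex F$. If this curve is $\ex T$, then so are the nearby curves, $\Yr=0$, and both theorems are immediate. We exclude this case. Choose a chart on $\ex F$ with $f$ at the origin, and let $U=\{\abs x<\epsilon,\ \abs{\zeta_i}<\epsilon\}$. To shrink $U$ is to decrease $\epsilon$. All data will be defined on slightly larger sets, so that local bounds are uniform. Constants $C$ never depend on the curve $f'\in U$.

For small $U$, the family over $U$ is covered by the following sets.
\begin{itemize}
\item The \emph{body} $\Sigma\times U$, where $\Sigma$ is a compact surface with boundary. The sections $s_i$ are constant sections of the body, and miss the other sets.
\item A \emph{neck} $\{(f',z_1,z_2):z_1z_2=q(f'),\ \abs{z_i}\leq1\}$ for each internal edge of $f$. Here $q$ is a smooth monomial with $q(f)=0$ and $\abs q<1/16$.
\item An \emph{end} $\{(f',z_1):\abs{z_1}\leq1\}$ for each external edge. We treat it as the part $z_2=0$ of a neck with $q=0$.
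\end{itemize}
The annuli $\{1/2\leq\abs{z_i}\leq1\}$ are identified with collars of $\partial\Sigma$, independently of $f'$. The edges are the points $z_1=z_2=0$. The bundles $X$ and $Y$ are trivialized over necks and are pulled back from $\Sigma$ over the body, compatibly on the collars.

Indeed, necks, ends and products are the local charts of a family of curves; see \cite[Section 10]{iec} and the summary in \cite[Section 1.3]{reg}. They are assembled as in Ehresmann's theorem. Embed a slight enlargement of $\Sigma$ in a Euclidean space. Take local projections to it, given by $z_i$ on the collars and constant along each $s_i$, average them with a partition of unity, and retract to the surface. For small $U$ the result trivializes the body, by the inverse function theorem. Averaging local bundle maps does the same for $X$ and $Y$.

On a neck use cylindrical coordinates $z_i=e^{-t-i\theta}$. Over $f'$ the neck is a cylinder of length $-\log\abs{q(f')}$ if $q(f')\neq0$. Otherwise it consists of two \emph{half-cylinders} $t\geq0$ (one, for an end) and an edge. On a half-cylinder, $h_\infty$ denotes the value of $h$ at the edge. Put $\rho=\max\abs{z_i}$ on necks, and $\rho=1$ elsewhere.

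Let $d$ be the vertical derivative for a connection on $X$ which is trivial on necks and pulled back from $\Sigma$ on the body. By the definition of a regular connection, $\nabla-d$ vanishes on edges, so it can be absorbed into $E$. Then
\[\dbar\nu=E(\nu)+H(\nu)d\nu .\]
On a neck we trivialize $X$ as $\C^n$, and $Y$ by evaluation on $\partial_t$, so that
\begin{equation}\label{symbol}
H(\nu)d\psi=\tfrac12\bigl(H'(\nu)\partial_t\psi+iH'(\nu)\,d\psi(j\partial_t)\bigr).
\end{equation}
An almost complex structure is standard on edges \cite[Section 8]{iec}, so $j\partial_t=\partial_\theta$ there. We write $\dbar_0=\frac12(\partial_t+i\partial_\theta)$.

\section{Regular sections and a norm on each curve}

\subsection{Regularity on the closure of one stratum}

For a stratum $S$ of a chart, let $e_S$ be the map which replaces by zero those $\zeta_i$ that vanish on $S$, and write $e_Sh=h\circ e_S$. These maps are commuting, $G$-equivariant retractions onto the closures $\bar S$. For a stratum $T$, we have $e_S(T)=S$ if $S\subset\bar T$, and $e_S(T)\subset\partial S$ otherwise. For a collection $I$ of strata, put
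\[\Delta_I=\prod_{T\in I}(\id-e_T),\qquad w_I=\Bigl(\sum\abs\mu^2\Bigr)^{1/2},\]
where $\mu$ runs over generators of the ideal of monomials vanishing on every $T\in I$. Different generators give comparable weights on bounded sets.

We recall the following from \cite[Section 7]{iec}. A continuous function $h$ is regular if, for each $\delta<1$ and each bound on $\abs\alpha$, there are smooth functions $h_\epsilon$ such that $w_I^{-\delta}\Delta_I\partial^\alpha(h-h_\epsilon)\to0$ uniformly on compact sets, for all $I$.\footnote{Parker restricts $I$ to nonzero strata. This makes no difference here: Lemma \ref{one stratum} treats all $I$, and we apply \eqref{basic} only to faces of positive dimension.} Regularity is preserved by products, composition, standard derivatives and the operators $e_S$. A regular function satisfies, locally and for every $\delta<1$,
\begin{equation}\label{basic}
\abs{\Delta_Ih}\leq C_\delta w_I^\delta .
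\end{equation}
In particular, if $h$ vanishes on all strata in $I$, then $\Delta_Ih=h$, so $\abs h\leq C_\delta w_I^\delta$.

Define $\omega_S=e_Sw_I$, where $I$ consists of the strata in $\partial S$. On $\bar S$, this weight vanishes exactly on $\partial S$. If $\partial S$ is empty, $\omega_S=1$. By \eqref{basic}, a regular function which vanishes on $\partial S$ is $O(\omega_S^\delta)$ on $S$. The converse requires no decay of derivatives.

\begin{lemma}\label{one stratum}
Let $h$ be a function on $\bar S$ which vanishes on $\partial S$, has bounded derivatives, and satisfies $\abs h\leq C_\delta\omega_S^\delta$ for all $\delta<1$. Then $e_Sh$ is regular, and vanishes on every stratum whose closure does not contain $S$.
\end{lemma}

\begin{proof}
The last assertion follows from the description of $e_S(T)$. Write $\omega=\omega_S$, and work on a compact set. Since $G$ acts on monomials by characters, $\abs{\partial^\alpha\omega^2}\leq C_\alpha\omega^2$, and $\omega$ changes by a bounded factor on a ball of fixed radius in $G$. On such a ball, apply the Landau--Kolmogorov inequality
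\[\norm h_{C^k}\leq C\norm h_{C^0}^{1-k/N}\norm h_{C^N}^{k/N}\]
with $N$ large. It gives $\abs{\partial^\alpha h}\leq C_{\alpha,\delta}\,\omega^\delta$ for all $\alpha$ and all $\delta<1$.

Let $h_\epsilon=\chi(\omega^2/\epsilon^2)h$, where $\chi$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. As $h_\epsilon$ vanishes near $\partial S$, it extends from the submanifold $S$ to a smooth function of $(x,\zeta)$. So $e_Sh_\epsilon$ is smooth. The derivatives of the cutoff are bounded independently of $\epsilon$. Hence $u=\partial^\alpha(h-h_\epsilon)$ satisfies $\abs u\leq C\epsilon^{\delta'-\delta}\omega^\delta$ for $\delta<\delta'<1$.

If $S\subset\bar T$ for some $T\in I$, then $e_Te_S=e_S$, so $\Delta_Ie_Su=0$. Otherwise $e_Su$ and the monomials defining $\omega$ vanish on every $T\in I$, so $\Delta_Ie_Su=e_Su$ and $\omega\leq Cw_I$. In both cases $\abs{\Delta_Ie_Su}\leq C\epsilon^{\delta'-\delta}w_I^\delta$, which tends to zero as the definition requires.
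\end{proof}

\subsection{Sections over a stratum of the base}

Let $S$ be a stratum of $U$. The monomials on a neck are the products $z_i^k\zeta$, where $k\geq0$ and $\zeta$ is a monomial on $U$. Such a product vanishes over $\partial S$ exactly when $\zeta$ vanishes on $\partial S$. So the strata over $S$ and their weights are as follows, up to bounded factors.
\begin{itemize}
\item In the body, or in a neck with $q\neq0$ on $S$, each chart has a single stratum over $S$. Its weight is $\omega_S$.
\item In a neck with $q=0$ on $S$, there is the edge stratum $S_\infty$, with weight $\omega_S$. There are also the strata $S_i=\{z_i\neq0\}$, with weights $\abs{z_i}\omega_S$.
\end{itemize}

\begin{lemma}\label{bounds}
There is $\gamma>0$ such that the following hold for every regular function $h$ on a neck and every $\delta<1$.
\begin{enumerate}
\item[(a)] If $h$ vanishes on edges, then $\abs h\leq C\rho^\gamma$.
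\item[(b)] On half-cylinders, $\abs{h-h_\infty}\leq C_\delta e^{-\delta t}$.
\item[(c)] If $h$ vanishes over $\partial S$, then over $S$ we have $\abs h\leq C_\delta\omega_S^\delta$, and on half-cylinders $\abs{h-h_\infty}\leq C_\delta\omega_S^\delta e^{-\delta t}$.
\end{enumerate}
Moreover, if $q\neq0$ on $S$, then the neck over $S$ has length at most $C(1+\abs{\log\omega_S})$.
\end{lemma}

\begin{proof}
Let $I$ be the collection of edge strata. The monomials defining $w_I$ vanish wherever $z_1=z_2=0$. By the Nullstellensatz, a power of each lies in the ideal $(z_1,z_2)$, so $w_I^N\leq C\rho$ for some $N$. Now \eqref{basic} gives (a), with $\gamma=1/(2N)$. In the same way, if $q$ has no zeros on $S$, then $\omega_S^N\leq C\abs q$ on $S$ for some $N$. This bounds the length of the neck.

On $S_i$ we have $h-h_\infty=h-e_{S_\infty}h$, and $w_{\{S_\infty\}}$ is comparable to $\abs{z_i}$. So (b) is a case of \eqref{basic}. For (c), note that $h$ vanishes on the boundary of each stratum over $S$ with weight $\omega_S$, and $h-e_{S_\infty}h$ vanishes on $\partial S_i$. Apply \eqref{basic} again.
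\end{proof}

Extra parameters in $\R^{2n}$ can be included in the base. The lemma therefore applies to $E$, $H$ and their derivatives, uniformly for bounded values of $\nu$.

\begin{lemma}\label{criterion}
Let $\psi$ be a section of $X$ over $\bar S$ which vanishes over $\partial S$ and has bounded derivatives. Suppose that for every $\delta<1$ we have $\abs\psi\leq C_\delta\omega_S^\delta$, and that on half-cylinders $\abs{\psi-\psi_\infty}\leq C_\delta\omega_S^\delta e^{-\delta t}$. Then $\psi$ extends to a regular section over $U$, which vanishes over every stratum whose closure does not contain $S$.
\end{lemma}

\begin{proof}
In a chart with a single stratum over $S$, apply Lemma \ref{one stratum} to $\psi$. In a neck with $q=0$ on $S$, apply it to $\psi_\infty$ on $\bar S_\infty$ and to $\psi-\psi_\infty$ on each $\bar S_i$, and add the results. Patch these extensions with a partition of unity.
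\end{proof}

\subsection{Norms}\label{norms}

Fix $p>2$, and a fiberwise metric which is $dt^2+d\theta^2$ on necks and independent of $f'$ on the body. Cover the complement of the edges of $f'$ by \emph{pieces}: the surface $\Sigma$, and unit cylinders $A_k=[k,k+1]\times S^1$ in the necks. The last cylinder in a finite neck is shifted to fit. Define
\[\norm\eta=\sum_{\text{pieces }A}\norm\eta_{L^p(A)},\qquad \norm\psi^1=\sup\abs\psi+\norm{d\psi}.\]
Let $\mathcal Y(f')$ be the Banach space of sections of $Y$ with $\norm\eta<\infty$. Let $\mathcal X(f')$ be the Banach space of sections of $X$ which are continuous on the nodal curve, locally $W^{1,p}$ away from edges, and have $\norm\psi^1<\infty$.

By Morrey's inequality, the oscillation of $\psi$ on a union of consecutive unit cylinders is at most $C\sum\norm{d\psi}_{L^p(A_k)}$. Summing a geometric series gives $\norm{\rho^\gamma}\leq C$, and the region $\rho\leq e^{-R}$ contributes at most $Ce^{-\gamma R}$ to this norm. H\"older's inequality likewise bounds $\norm\eta$ by a constant times the weighted $L^p$ norm used in \cite{reg}.

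\begin{lemma}\label{small}
Let $\eta\in\Yr$. If $\eta$ vanishes over $f$, then $\norm{\eta(f')}\to0$ as $f'\to f$. The same holds for $\norm{\psi(f')}^1$, for a regular section $\psi$ of $X$ vanishing over $f$.

If $\eta$ vanishes over $\partial S$, then $\norm{\eta(f')}\leq C_\delta\,\omega_S(f')^\delta$ for all $f'\in S$ and $\delta<1$.
\end{lemma}

\begin{proof}
In the first case $\sup\abs{\eta(f')}\to0$ by continuity, and $\abs\eta\leq C\rho^\gamma$, so $\norm{\eta(f')}\to0$. This also applies to $d\psi$, which is regular and vanishes on edges.

In the second case, Lemma \ref{bounds} shows that the body and the half-cylinders contribute $O(\omega_S^\delta)$, and that a finite neck contributes $O(\omega_S^\delta(1+\abs{\log\omega_S}))$. Since $\delta<1$ is arbitrary, the logarithm can be dropped.
\end{proof}

\section{Analysis of the $\dbar$ equation in families}

It is convenient to make both $V$ and the conditions at marked points part of the operator. Take sections $v=(v_1,\dots,v_{n_1})$ of $\Yr$, a regular $\R$-linear bundle map $\Lambda:\bigoplus_is_i^*X\to\R^{n_2}$, and a regular function $a:U\to\R^{n_2}$. Define
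\[\Phi_{f'}:\mathcal X(f')\oplus\R^{n_1}\to\mathcal Y(f')\oplus\R^{n_2},\qquad
\Phi_{f'}(\nu,\kappa)=(\dbar\nu-\kappa\cdot v,\ \Lambda\nu-a).\]
Writing $D=D\dbar$, its linearization at zero is
\[L_{f'}(\psi,\kappa)=(D\psi-\kappa\cdot v,\ \Lambda\psi).\]
We also use $\norm\cdot$ for the norms on these direct sums. By \eqref{symbol} and Lemma \ref{bounds}(a), on necks
\begin{equation}\label{near standard}
\abs{D\psi-\dbar_0\psi}\leq C\rho^\gamma(\abs{d\psi}+\abs\psi).
\end{equation}

We use \emph{interior regularity} in the following form \cite[Proposition B.4.9]{MS}. Suppose that $u\in W^{1,p}$ solves $\partial_1u+J_0\partial_2u=h$ on a disk, where $J_0^2=-1$, $J_0$ is bounded in $W^{\max(k,1),p}$, and $h\in W^{k,p}$. Then on a smaller disk, $u\in W^{k+1,p}$, with norm at most $C(\norm h_{W^{k,p}}+\norm u_{W^{k,p}})$. Our equations take this form in local conformal coordinates, after multiplication by $H'(\nu)^{-1}$. The constants are uniform over all pieces of all curves, because the coefficients have bounded derivatives. Iterating, a bound on $\norm\nu^1$ and on the vertical derivatives of $\dbar\nu$ gives bounds on all vertical derivatives of $\nu$.

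\subsection{An estimate on the cylinder}

\begin{lemma}\label{cylinder}
For each $0\leq\delta<1$ there are constants $0<\epsilon_\delta<1$ and $C_\delta$ with the following property. If $u:\R\times S^1\to\C^n$ has $\norm{du}<\infty$ and $\abs{\dbar_0u}\leq\epsilon_\delta\abs{du}+h$, then $\norm{e^{\delta t}du}\leq C_\delta\norm{e^{\delta t}h}$.
\end{lemma}

\begin{proof}
Let $\eta\in L^p$ be supported in $A_0$, and solve $\dbar_0u_0=\eta$ by the Cauchy transform in the plane of $z=e^{-t-i\theta}$. H\"older's inequality bounds $\sup\abs{u_0}$ by $C\norm\eta_{L^p}$. The Calder\'on--Zygmund inequality bounds the $L^p$ norm of $du_0$ in that plane in the same way. Outside $A_0$ the function $u_0$ is holomorphic, including at $z=0$ and $z=\infty$. Therefore $\norm{du_0}_{L^p(A_l)}\leq Ce^{-\abs l}\norm\eta_{L^p}$ for all $l$.

Apply this, translated, to the restriction of $\dbar_0u$ to each $A_k$, and add the solutions. The sum differs from $u$ by a bounded holomorphic function on the cylinder, which is a constant. Hence
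\[\norm{du}_{L^p(A_l)}\leq C\sum_ke^{-\abs{k-l}}\norm{\dbar_0u}_{L^p(A_k)}.\]
The weights $\lambda_l=\min(e^{\delta l},R)$ satisfy $\lambda_l\leq e^{\delta\abs{k-l}}\lambda_k$, so
\[\sum_l\lambda_l\norm{du}_{L^p(A_l)}\leq C'_\delta\sum_k\lambda_k\bigl(\epsilon_\delta\norm{du}_{L^p(A_k)}+\norm h_{L^p(A_k)}\bigr).\]
The left side is finite. Choose $\epsilon_\delta<1/(2C'_\delta)$, absorb the first term on the right, and let $R\to\infty$.
\end{proof}

\begin{cor}\label{decay}
Let $0\leq\delta<\delta'<1$. Suppose that $u$ is defined on a half-cylinder, with $\norm{du}<\infty$ and $\abs u\leq M$, and that $\abs{\dbar_0u}\leq\epsilon_\delta\abs{du}+Me^{-\delta't}$ for $t\geq t_0$. Then $\abs{u-u_\infty}\leq CMe^{-\delta t}$, where $C$ depends only on $\delta$, $\delta'$ and $t_0$.
\end{cor}

\begin{proof}
Let $\chi$ be a cutoff which is zero for $t\leq t_0$ and one for $t\geq t_0+1$. Apply Lemma \ref{cylinder} to $\chi u$, with $h=M(\chi e^{-\delta't}+2\abs{d\chi})$. Then use Morrey's inequality.
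\end{proof}

\begin{cor}\label{apriori}
There are $R$ and $C$ such that, for all $f'\in U$ and $\psi\in\mathcal X(f')$,
\[\norm\psi^1\leq C\Bigl(\norm{D\psi}+\sup_{\rho\geq e^{-R}}\abs\psi\Bigr).\]
\end{cor}

\begin{proof}
Choose $R_0$ so that the factor $C\rho^\gamma$ in \eqref{near standard} is at most $\epsilon_0$ when $\rho\leq e^{-R_0}$. On each finite neck or half-cylinder, cut $\psi$ off to this region and apply Lemma \ref{cylinder} with $\delta=0$. On the remaining pieces, whose number is bounded, apply interior regularity. This gives $\norm{d\psi}\leq C(\norm{D\psi}+\norm{\rho^\gamma\psi})$. We also have
\[\sup\abs\psi\leq C\norm{d\psi}+\sup_\Sigma\abs\psi,\qquad
\norm{\rho^\gamma\psi}\leq Ce^{-\gamma R}\sup\abs\psi+C\sup_{\rho\geq e^{-R}}\abs\psi .\]
For large $R$, the term containing $e^{-\gamma R}$ can be absorbed.
\end{proof}

\subsection{Results for a single curve}

\begin{prop}\label{fredholm}
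The operator $L_{f'}$ is Fredholm. Its index is $2c_1-2n(g-1)+n_1-n_2$, independent of $f'\in U$. Its restriction to regular sections, with target $\Yr(f')\oplus\R^{n_2}$, has closed image and the same kernel and cokernel.
\end{prop}

\begin{proof}
For the first assertions it suffices to consider $D$. Restriction from $\mathcal X(f')$ to continuous sections over $\{\rho\geq e^{-R}\}$ is compact. So Corollary \ref{apriori} shows that $D$ has closed image and finite-dimensional kernel. Such operators form an open set on which the index is locally constant \cite[Theorem IV.5.17]{Kato}.

On each half-cylinder replace $D$ by $D_R=\chi D+(1-\chi)\dbar_0$, where $\chi$ is one for $t\leq R$ and zero for $t\geq R+1$. By \eqref{near standard}, $D_R\to D$ in operator norm, so we may compute the index using $D_R$ with $R$ large. This is a smooth real-linear Cauchy--Riemann operator on the normalization $\tilde C$ of $f'$, for the complex structure which sends $\partial_t$ to $\chi j\partial_t+(1-\chi)\partial_\theta$. Consider it first as a map from $W^{1,p}$ sections on $\tilde C$ which match at the nodes to $L^p$ forms on $\tilde C$. By Riemann--Roch \cite[Theorem C.1.10]{MS}, it is Fredholm of index
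\[2c_1+n\,e(\tilde C)-2n\,\#\{\text{nodes}\}=2c_1-2n(g-1),\]
where $e$ is the Euler characteristic. If $\eta$ vanishes near the edges, then $D_R\psi=\eta$ has the same solutions in this setting as in $\mathcal X(f')$, because bounded holomorphic functions extend over punctures. Such forms $\eta$ are dense in both targets, and both images are closed. So the kernels and cokernels in the two settings agree. The numbers $g$ and $c_1$ are determined by $\Sigma$, the number of ends, and $X|_\Sigma$ with its trivialization on the collars. They do not depend on $f'$.

Now suppose that $\psi\in\mathcal X(f')$ and $D\psi\in\Yr(f')$. By interior regularity, $\psi$ has bounded derivatives. By Lemma \ref{bounds}(b), on each half-cylinder
\[\abs{\dbar_0\psi}\leq Ce^{-t/2}\abs{d\psi}+C_\delta e^{-\delta t}\qquad\text{for all }\delta<1.\]
Corollary \ref{decay} gives $\abs{\psi-\psi_\infty}\leq C_\delta e^{-\delta t}$ for all $\delta<1$. So $\psi$ is regular, by Lemma \ref{criterion} for the family consisting of the one curve $f'$. The last assertion follows, because the inclusion $\Yr(f')\subset\mathcal Y(f')$ is continuous and has dense image.
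\end{proof}

\subsection{Linear gluing}

\begin{prop}\label{gluing}
If $L_f$ is invertible, then after shrinking $U$, the operators $L_{f'}$ are invertible and their inverses are uniformly bounded.
\end{prop}

\begin{proof}
All these operators have index zero, so it is enough to bound them uniformly from below. Suppose instead that $f_k\to f$, that $\norm{(\psi_k,\kappa_k)}=1$, and that $L_{f_k}(\psi_k,\kappa_k)\to0$.

For any $R$ and large $k$, the coordinates $z_i$ identify the regions $\{\rho\geq e^{-R}\}$ of $f_k$ and of $f$. After passing to a subsequence, $\kappa_k\to\kappa$, and $\psi_k\to\psi$ uniformly and weakly in $W^{1,p}$ on each such region. The limit has $\norm\psi^1<\infty$, $D\psi=\kappa\cdot v$ and $\Lambda\psi=0$. By Corollary \ref{apriori}, $(\psi,\kappa)\neq0$.

It remains to check that $\psi$ is continuous at the nodes. We have
\[\partial_t\int\psi_k\,d\theta=2\int\dbar_0\psi_k\,d\theta .\]
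By this identity and \eqref{near standard}, the averages of $\psi_k$ over the circles $\abs{z_1}=e^{-R}$ and $\abs{z_2}=e^{-R}$ of a neck differ by at most
\[C\int_{\rho\leq e^{-R}}\abs{\dbar_0\psi_k}\leq C\bigl(e^{-\gamma R}+\norm{L_{f_k}(\psi_k,\kappa_k)}\bigr).\]
When $q(f_k)=0$, this uses the continuity of $\psi_k$ at the node. Letting $k\to\infty$ and then $R\to\infty$ shows that the two limits of $\psi$ at each node agree. So $(\psi,\kappa)$ is a nonzero element of $\ker L_f$, a contradiction.
\end{proof}

\subsection{Regularity in families}

\begin{thm}\label{main}
Suppose that $\Phi_f(0)=0$ and that $L_f$ is bijective on regular sections. After shrinking $U$, there is $r>0$ such that each $\Phi_{f'}$ has exactly one zero $\xi(f')=(\nu(f'),\kappa(f'))$ with $\norm{\nu(f')}^1\leq r$. The resulting section $\nu$ and function $\kappa$ are regular, and $\norm{\xi(f')}\to0$ as $f'\to f$.
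\end{thm}

\begin{proof}
\emph{Step 1: solving on each curve.}
For bounded $\nu$, the map $H$ and its derivatives are bounded, while $E$, $v$ and their derivatives are $O(\rho^\gamma)$. Since $\norm{\rho^\gamma}\leq C$, Taylor's theorem shows that $\Phi_{f'}$ is smooth, with each derivative uniformly bounded on bounded sets. In particular, when $\norm\nu^1\leq1$, its derivative at $(\nu,\kappa)$ differs from $L_{f'}$ by at most $C\norm\nu^1$.

By Propositions \ref{fredholm} and \ref{gluing}, $L_{f'}^{-1}$ is uniformly bounded. So for some $r$ independent of $f'$, the derivative of $\id-L_{f'}^{-1}\Phi_{f'}$ has norm at most $1/2$ on the convex set $\{\norm\nu^1\leq r\}$. On this set,
\begin{equation}\label{lipschitz}
\norm{\xi-\xi'}\leq C\norm{\Phi_{f'}(\xi)-\Phi_{f'}(\xi')}.
\end{equation}
Lemma \ref{small} gives $\norm{\Phi_{f'}(0)}\to0$ as $f'\to f$. After shrinking $U$, the contraction mapping theorem provides a zero $\xi(f')$. By \eqref{lipschitz} it is unique, and its norm tends to zero as $f'\to f$.

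\medskip
\emph{Step 2: the solution has bounded derivatives.}
Let $b$ range over a small ball in the Lie algebra of $G$, acting by $f'\mapsto bf'$. For each neck, $q(bf')=e^{\lambda(b)}q(f')$ with $\lambda$ linear. Choose a smooth function $\beta(z_1)$ which is one for $\abs{z_1}\leq1/8$ and zero for $\abs{z_1}\geq1/4$. Define a diffeomorphism $\phi_b$ from the curve $f'$ to the curve $bf'$ to be the identity on the body and the ends, and to be
\[(z_1,z_2)\mapsto\bigl(e^{\beta(z_1)\lambda(b)}z_1,\ e^{(1-\beta(z_1))\lambda(b)}z_2\bigr)\]
on the other necks. Pullback by $\phi_b$ identifies the Banach spaces on the two curves, with uniformly equivalent norms.

Under this identification, $\Phi_{bf'}$ becomes a function of $(b,\xi)$ on fixed Banach spaces. Derivatives in $b$ of its coefficients are combinations of standard derivatives with bounded factors. Standard derivatives preserve vanishing on edges. So, as in Step 1, this function is smooth, with uniform bounds on each derivative. Shrink $U$ so that $\norm{\xi(f')}$ is much smaller than $r$. The implicit function theorem and uniqueness then show that $b\mapsto\phi_b^*\xi(bf')$ is smooth. The linearization at the solution has uniformly bounded inverse, so differentiating the equation repeatedly bounds each $b$-derivative uniformly. In particular, $\kappa$ and the edge values $\nu_\infty$ have bounded derivatives.

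Interior regularity bounds the vertical derivatives of $\nu$. Each $b$-derivative of $\phi_b^*\nu$ satisfies the linearized equation, with a right side built from lower $b$-derivatives of $\nu$ and from $b$-derivatives of $\kappa$. By induction, interior regularity bounds its vertical derivatives too. The standard vectorfields are combinations of $\partial_b$ and vertical vectorfields, whose coefficients have bounded derivatives. So $\nu$ has bounded derivatives.

\medskip
\emph{Step 3: freezing the coefficients at an edge.}
On a half-cylinder let $B=H'(\nu)_\infty$. This is a constant matrix, uniformly bounded along with its inverse. By \eqref{symbol} and Lemma \ref{bounds}(b), every $u$ satisfies
\[\abs{\dbar_0(Bu)-H(\nu)du}\leq C\bigl(e^{-t/2}+\abs{\nu-\nu_\infty}\bigr)\abs{du}.\]
The factor in front of $\abs{du}$ is as small as we wish if $U$ is small and $t$ is large. Also $H(\nu)d\nu=\kappa\cdot v-E(\nu)=O(e^{-3t/4})$. Corollary \ref{decay}, applied to $B\nu$ with $\delta=1/2$, therefore gives $\abs{\nu-\nu_\infty}\leq Ce^{-t/2}$. Consequently
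\begin{equation}\label{frozen}
\abs{\dbar_0(Bu)-H(\nu)du}\leq Ce^{-t/2}\abs{du}.
\end{equation}

\medskip
\emph{Step 4: induction over strata.}
Order the finitely many strata of $U$ so that each comes after those in its boundary. The first one contains $f$. Let $S$ be a stratum, and suppose that there is a regular pair $\xi_0=(\nu_0,\kappa_0)$ over $U$ which agrees with $\xi$ over all earlier strata. For the first stratum take $\xi_0=0$. We shall modify $\xi_0$ so that it also agrees with $\xi$ over $S$. Write $\omega=\omega_S$.

Since $\xi_0$ vanishes over $f$, Lemma \ref{small} lets us shrink $U$ so that $\norm{\nu_0}^1\leq r$. The error $\Phi(\xi_0)$ is regular and vanishes over $\partial S$. Its first component $\eta$ lies in $\Yr$. By Lemma \ref{small} for $\eta$, and \eqref{basic} for the second component, the error has norm $O(\omega^\delta)$ over $S$. So \eqref{lipschitz} gives, with $\psi=\nu-\nu_0$,
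\begin{equation}\label{difference}
\sup\abs\psi+\abs{\kappa-\kappa_0}\leq C_\delta\,\omega^\delta\qquad\text{over $S$, for all }\delta<1.
\end{equation}

On a half-cylinder over $S$, subtract the equations for $\xi$ and $\xi_0$:
\[H(\nu)d\psi=-\eta+(\kappa-\kappa_0)\cdot v-\bigl(E(\nu)-E(\nu_0)\bigr)-\bigl(H(\nu)-H(\nu_0)\bigr)d\nu_0 .\]
Every term on the right is $O(\omega^\delta e^{-\delta t})$. For $\eta$ this is Lemma \ref{bounds}(c). For the other terms it follows from \eqref{difference} and Lemma \ref{bounds}(b), because $v$, $\partial_\nu E$ and $d\nu_0$ are regular and vanish on edges. By \eqref{frozen},
\[\abs{\dbar_0(B\psi)}\leq Ce^{-t/2}\abs{d\psi}+C_\delta\,\omega^\delta e^{-\delta t}\qquad\text{for all }\delta<1.\]
Corollary \ref{decay} now gives $\abs{\psi-\psi_\infty}\leq C_\delta\,\omega^\delta e^{-\delta t}$ for all $\delta<1$.

Together with \eqref{difference} and Step 2, this verifies the hypotheses of Lemma \ref{criterion} for $\psi$ over $\bar S$, and of Lemma \ref{one stratum} for $\kappa-\kappa_0$. So $\xi-\xi_0$ extends from $\bar S$ to a regular pair which vanishes over all earlier strata. Adding this pair to $\xi_0$ completes the induction. After the last stratum, $\xi$ equals a regular pair over all of $U$.
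\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Let $v$ be a frame for $V$ near $f$, let $\Lambda$ be evaluation at all the $s_i$, and take $a=0$. Subtracting a constant combination of the $v_i$ from $E$ does not change the equation modulo $V$, and arranges that $\Phi_f(0)=0$. Since $\Lambda$ is onto, the hypothesis on $D\dbar(f)$ says exactly that $L_f$ is bijective on regular sections. Apply Theorem \ref{main}. Take $\ex F'=U$, small enough that $\norm{\nu(f')}^1\leq r/2$, and let $O$ consist of the sections in $\Xr(\ex F')$ whose norms $\norm\cdot^1$ have supremum over $\ex F'$ less than $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\Lambda_0$ be evaluation at all the $s_i$. It is onto $\R^{2nm}$, so the first assertion is Proposition \ref{fredholm} with $n_1=0$ and $\Lambda=\Lambda_0$.

For the second, let $v$ be a frame for $V$, and let $k$ be the dimension of $K(f)=D\dbar(f)^{-1}(V(f))\subset\Xr(f)$. A section of $X$ on $f$ is determined by its values away from edges. So we can choose $k$ real components of its values at such points which define an isomorphism $\Lambda_1:K(f)\to\R^k$. Extend these points to further marked sections, extend $\Lambda_1$ along them, and set $\Lambda=(\Lambda_0,\Lambda_1)$. By transversality, $L_f$ is bijective on regular sections. By Propositions \ref{fredholm} and \ref{gluing}, the same is true of $L_{f'}$ for all $f'$ in a neighborhood $\ex F'$ of $f$.

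We claim that if $(\eta,a)$ is a section of $\Yr\oplus\R^{n_2}$, regular over an open subset of $\ex F'$, then the solutions $L_{f'}^{-1}(\eta(f'),a(f'))$ form a regular pair. To check this near a curve $f'$, multiply the base by $\R$, with coordinate $\sigma$, and apply Theorem \ref{main} at $(f',0)$ to the operator
\[\xi\mapsto L\xi-\sigma(\eta,a).\]
Its zero on each curve is $\sigma L^{-1}(\eta,a)$, which is therefore regular near $(f',0)$. Restricting to a small $\sigma\neq0$ proves the claim.

Thus $L$ is an isomorphism of sheaves of modules over $\ex F'$, as well as an isomorphism on each curve. Solving $L\xi=(\eta,0)$ shows that $D\dbar$ maps $\Xr(\ex F')$ onto $\Yr(\ex F')/V$. Finally, $\Lambda_1$ identifies $D\dbar^{-1}(V)$ with the sheaf of regular functions to $\R^k$, and identifies its restriction to each curve with $\R^k$. So $D\dbar^{-1}(V)$ is a sub-vectorbundle of rank $k$.
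\end{proof}

\begin{thebibliography}{99}

\bibitem{FOOO} K.~Fukaya, Y.-G. Oh, H.~Ohta and K.~Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Sc-smoothness, retractions and new models for smooth spaces}, Discrete Contin. Dyn. Syst. 28 (2010), 665--788.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{LS} A.-M. Li and L.~Sheng, \emph{The exponential decay of gluing maps for $J$-holomorphic map moduli spaces}, arXiv:1506.06333.

\bibitem{LR} F.-H. Lin and T.~Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. 111 (2002), 177--193.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Colloquium Publications 52, American Mathematical Society, 2004.

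\bibitem{MZ} R.~Melrose and X.~Zhu, \emph{Resolution of the canonical fiber metrics for a Lefschetz fibration}, arXiv:1501.04124.

\bibitem{Pardon} J.~Pardon, \emph{Representability in non-linear elliptic Fredholm analysis}, arXiv:2401.00184.

\bibitem{iec} B.~Parker, \emph{Exploded manifolds}, Adv. Math. 229 (2012), 3256--3319; arXiv:0910.4201.

\bibitem{reg} B.~Parker, \emph{Holomorphic curves in exploded manifolds: regularity}, Geom. Topol. 23 (2019), 1621--1690; arXiv:0902.0087.

\bibitem{evc} B.~Parker, \emph{Holomorphic curves in exploded manifolds: Kuranishi structure}, arXiv:1301.4748.

\bibitem{vfc} B.~Parker, \emph{Holomorphic curves in exploded manifolds: virtual fundamental class}, arXiv:1512.05823.

\bibitem{Sikorav} J.-C. Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, in Symplectic and contact topology: interactions and perspectives, Fields Inst. Commun. 35, American Mathematical Society, 2003, 175--199.

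\end{thebibliography}
\end{document}
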